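\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}
\parindent 0pc
\parskip 6pt

\title[Monotonicity in half-planes and strips]{A short proof of monotonicity \\ for nonnegative solutions to $-\Delta u=f(u)$ \\ in half-planes and strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Farina and Sciunzi on nonnegative, possibly unbounded, solutions of $-\Delta u=f(u)$ with zero Dirichlet data in a half-plane or a strip. Two minimizations over compact sets replace the procedure of rotating and sliding lines. No comparison principle in small domains is used. As a result, the one-sided Lipschitz condition previously imposed on non-Lipschitz nonlinearities can be dropped.
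\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\R^2_+=\{(x,y)\in\R^2: y>0\}$. This note concerns the solutions of
\begin{equation}\label{P}
\begin{cases}
-\Delta u=f(u) & \text{in } \R^2_+,\\
u\ge 0 & \text{in } \R^2_+,\\
u=0 & \text{on } \partial\R^2_+,
\end{cases}
\end{equation}
with no restriction on the growth of $u$ or of $f$. They are described by the following theorem \cite[Theorem 1.1]{FS}.

\begin{thm}\label{T1}
Suppose that $f$ is locally Lipschitz on $[0,+\infty)$ and that $u\in C^2(\overline{\R^2_+})$ solves \eqref{P}.
\begin{itemize}
\item[i)] When $f(0)\ge0$, either $u\equiv0$, or $u>0$ and $\partial_yu>0$ in $\R^2_+$.
\item[ii)] When $f(0)<0$, either $u>0$ and $\partial_yu>0$ in $\R^2_+$, or $u$ is a periodic function of $y$ alone. There is at most one solution of the second kind.
\end{itemize}
\end{thm}

Positive solutions with globally Lipschitz $f$ were treated by Berestycki, Caffarelli and Nirenberg \cite{BCN}. Item i) is due to Damascelli and Sciunzi \cite{DS} and item ii) to Farina and Sciunzi \cite{FS0}, who gave a unified proof in \cite{FS}. These works adapt the \emph{moving plane method} \cite{S,GNN,BN} to the half-plane by rotating and sliding the line of reflection.

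Our purpose is to give a simpler proof of Theorem \ref{T1} and of its two companions for non-Lipschitz nonlinearities, \cite[Theorems 1.2 and 1.3]{FS}. We obtain the latter in a stronger form, without the hypothesis $(h_2)$ of \cite{FS} that $f$ be locally Lipschitz from above. Conditions $(h_1)$--$(h_4)$ are recalled in Section \ref{S2}.

\begin{thm}\label{T2}
Suppose that $f$ satisfies $(h_1)$, together with $(h_3)$ if $f(0)=0$ and with $(h_4)$ if $f(0)\ne0$. Then every solution $u\in C^2(\overline{\R^2_+})$ of \eqref{P} that is positive in $\R^2_+$ satisfies $\partial_yu>0$ in $\R^2_+$.
\end{thm}

For strips we write $\Sigma_c=\R\times(0,c)$.

\begin{thm}\label{T3}
Let $f$ be as in Theorem \ref{T2} and let $b>0$. Suppose that $u$ belongs to $C^2(\overline{\Sigma_c})$ for all $c<2b$, is a positive solution of $-\Delta u=f(u)$ in $\Sigma_{2b}$, and vanishes on $\{y=0\}$. Then $\partial_yu>0$ in $\Sigma_b$. If moreover $u\in C^2(\overline{\Sigma_{2b}})$ and $u$ vanishes on $\{y=2b\}$, then $u(x,y)=u(x,2b-y)$ in $\Sigma_{2b}$.
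\end{thm}

The proof runs as follows. We take the first height at which the reflection inequality fails \emph{on one vertical line}, ignoring the rest of the half-plane. Unless $u$ is symmetric about that height, the inequality is strictly reversed at some other point. It stays reversed there if the line of reflection is lowered and then tilted a little. Among the lines with this fixed slope there is a lowest one for which the inequality fails, and that line contradicts the strong maximum principle.

This order of argument removes most of the steps of \cite{FS} (numbered as in its arXiv version).
\begin{itemize}
\item No horizontal line is moved across the half-plane, so we need not first prove monotonicity in a thin strip (Lemma 3.2 there).
\item A single slope is used. The comparison principle in domains of small measure, the perturbation lemma and the sliding-rotating lemma (Proposition 2.1 and Lemmas 2.3 and 2.4 there) are not needed, nor is the passage from triangles to half-strips. The first of these is the step that required $(h_2)$.
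\item Interior zeros of $u$ are handled like any other point of contact. We do not need the first horizontal line on which $u$ vanishes, the case distinction that it entails, or \cite[Theorem 6.1]{FS0}, which keeps that line away from the boundary.
\end{itemize}
We quote only the strong maximum principle with its boundary point lemma and, to identify the periodic solution, the unique continuation principle. Both are also quoted in \cite{FS}.

\begin{rem}
Several ingredients are borrowed. The idea of gaining compactness from a triangle bounded by a tilted line and a vertical segment, and of controlling that segment for small slopes, comes from \cite{BCN,DS,FS0,FS}. Arguing at a first contact by compactness and Hopf's lemma is the original form of the method of Alexandrov, Serrin \cite{S} and Gidas, Ni and Nirenberg \cite{GNN}, who already allowed a nondecreasing summand in $f$. The use of second derivatives at the boundary in Lemmas \ref{bdry} and \ref{closed} follows \cite[Lemma 2.1]{GNN}; see also \cite[Section 3]{FS}. The last case of Lemma \ref{contact} is a pointwise version of an argument in \cite{FS0,FS}, and the unique continuation step in Section \ref{S4} is taken from those papers. Our contribution is the extremal argument of Section \ref{S3}, and with it the removal of $(h_2)$.
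\end{rem}

In higher dimensions, the alternative in Theorem \ref{T1} has recently been proved by Qian, Wang and Wei \cite{QWW} for globally Lipschitz $f$ with $f(0)<0$, and by Huang, Zhou and Zou \cite{HZZ} for locally Lipschitz $f$ and solutions bounded on strips; see also \cite{SV}. Because of their additional hypotheses, these results do not contain the planar theorems above.

\section{Assumptions and preliminary results}\label{S2}

We keep the labels used in \cite{FS} for the conditions on $f:[0,+\infty)\to\R$.

$(h_1)$ $f$ is continuous.

$(h_2)$ For each $M>0$ there is $L>0$ with $f(t)-f(s)\le L(t-s)$ for $0\le s\le t\le M$. (This condition is never used below.)

$(h_3)$ To each $\bar t\ge0$ there correspond $\delta>0$ and $g\in C^0[0,\delta]$, with $g(0)=0$, such that
\[
f(s)-f(t)\le g(t-s)\qquad\text{whenever } 0\le s\le t \text{ and } s,t\in[\bar t-\tfrac\delta2,\bar t+\tfrac\delta2].
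\]
Here either $g\equiv0$, or $g$ is nondecreasing, positive on $(0,\delta]$, and $\int_0^\delta G(s)^{-1/2}ds=\infty$, where $G(s)=\int_0^sg$.

$(h_4)$ The requirement in $(h_3)$ is met for each $\bar t>0$.

A locally Lipschitz $f$ satisfies $(h_3)$ with $g$ linear. The two classical results that we use are the following.

\begin{prop}[Strong maximum principle and boundary point lemma; \cite{V}, {\cite[Chapter 5]{PS}}]\label{SMP}
Let $\delta,g$ be as in $(h_3)$ and let $B$ be an open disc. Let $w\in C^2(B)\cap C^1(\overline B)$ satisfy $0\le w\le\delta$ and $\Delta w\le g(w)$ in $B$. If $w(p)=0$ and $\nabla w(p)=0$ for some $p\in\overline B$, then $w\equiv0$.
\end{prop}

\begin{prop}[Unique continuation; \cite{C,A}]\label{UC}
Let $B$ be an open disc and let $v\in C^2(B)$ satisfy $|\Delta v|\le C|v|$ for some constant $C$. If $v$ vanishes on a nonempty open set, then $v\equiv0$.
\end{prop}

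We shall apply Proposition \ref{SMP} in the following standard form.

\begin{lem}[Tangency]\label{tangency}
Let $D$ be a domain, $B\subset D$ an open disc and $p\in\overline B$. Let $v_1,v_2\in C^2(D)\cap C^1(\overline B)$ solve $-\Delta v=f(v)$, with $0\le v_1\le v_2$ in $D$. Assume $(h_3)$, or assume $(h_4)$ and $v_2>0$ on $D\cup\{p\}$. If $w=v_2-v_1$ and $\nabla w$ vanish at $p$, then $w\equiv0$ in $D$.
\end{lem}

\begin{proof}
Take $\delta,g$ corresponding to $\bar t=v_2(p)$. Shrink $B$, keeping $p\in\overline B$, until $|v_i-\bar t|\le\delta/2$ in $B$. Then $\Delta w=f(v_1)-f(v_2)\le g(w)$ in $B$, so $w\equiv0$ in $B$ by Proposition \ref{SMP}. Any zero of $w$ in $D$ is a minimum point, so the same argument applies in a disc centered there. Hence the zero set of $w$ is nonempty, open and closed in $D$.
\end{proof}

To treat the three theorems together, we fix the following setting until the end of Section \ref{S3}. Let $0<b\le+\infty$, $\Omega=\Sigma_{2b}$ and $\Gamma=\{y=0\}$. The function $u\in C^2(\Omega\cup\Gamma)$ is a nonnegative solution of $-\Delta u=f(u)$ in $\Omega$, with $u=0$ on $\Gamma$ and $u\not\equiv0$. We assume $(h_1)$ and that
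\begin{equation}\label{H}
\text{either $(h_3)$ holds,}\qquad\text{or $(h_4)$ holds, $f(0)\neq0$ and $u>0$ in $\Omega$.}
\end{equation}
The boundary condition, the sign of $u$ and the equation give
\begin{equation}\label{onG}
u_x=u_{xx}=0,\qquad u_y\ge0,\qquad u_{yy}=-f(0)\qquad\text{on }\Gamma.
\end{equation}

\begin{lem}[Critical points on the boundary]\label{bdry}
If $z\in\Gamma$ and $u_y(z)=0$, then $u_{xy}(z)=0$ and $f(0)<0$.
\end{lem}

\begin{proof}
The point $z$ minimizes $u_y$ on $\Gamma$, so $u_{xy}(z)=0$. Since $u\ge0$, Taylor's formula gives $-f(0)=u_{yy}(z)\ge0$. If $f(0)=0$, then $(h_3)$ holds, and Lemma \ref{tangency} with $v_1=0$ and $v_2=u$ gives $u\equiv0$, which is excluded.
\end{proof}

\section{Further preliminary results}\label{S3}

For an angle $\theta$ put $\nu=\nu_\theta=(\sin\theta,\cos\theta)$. We denote the mirror image of $p=(x,y)$ in the line $L=\{p\cdot\nu=\lambda\}$ by $p^*=p+2(\lambda-p\cdot\nu)\nu$, and we set
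\[
w_{\theta,\lambda}(p)=u(p^*)-u(p).
\]
We consider the triples $(\theta,\lambda,p)$ such that
\begin{equation}\label{adm}
0\le\theta\le\tfrac\pi4,\qquad x\ge0,\quad y\ge0,\qquad p\cdot\nu\le\lambda<b.
\end{equation}
For these, the height $y^*$ of $p^*$ satisfies
\begin{equation}\label{height}
y\le y^*=2\lambda\cos\theta-x\sin2\theta-y\cos2\theta\le2\lambda,
\end{equation}
so the segment $[p,p^*]$ lies in $\Omega\cup\Gamma$. The mean slope of $u$ on this segment,
\[
Q(\theta,\lambda,p)=\int_0^1\partial_\nu u\big(p+t(p^*-p)\big)\,dt,
\]
is a continuous function of the triple, and
\begin{equation}\label{wQ}
w_{\theta,\lambda}(p)=2(\lambda-p\cdot\nu)\,Q(\theta,\lambda,p).
\end{equation}

\begin{definition}
A triple satisfying \eqref{adm} is an \emph{obstruction} if $Q(\theta,\lambda,p)\le0$ and $p^*\notin\Gamma$.
\end{definition}

Note that $p^*\in\Gamma$ only when $p=p^*\in L\cap\Gamma$. So a triple is an obstruction exactly when either $p\notin L$ and $u(p^*)\le u(p)$, or $p\in L\setminus\Gamma$ and $\partial_\nu u(p)\le0$. By \eqref{height}, every obstruction has $\lambda>0$.

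\begin{lem}[Closedness]\label{closed}
For each $\mu<b$, the obstructions with $\lambda\le\mu$ form a closed subset of $\R^4$.
\end{lem}

\begin{proof}
Let such obstructions $(\theta_n,\lambda_n,p_n)$ converge to $(\theta,\lambda,p)$, and write $\nu_n=\nu_{\theta_n}$. As $Q$ is continuous, we only have to exclude that $p=p^*\in\Gamma$. Suppose this happens.

By the mean value theorem there are points $\xi_n\in[p_n,p_n^*]\setminus\Gamma$ with $\partial_{\nu_n}u(\xi_n)\le0$. Moving from $\xi_n$ in the direction $-\nu_n$ we reach a point $z_n\in\Gamma$, where $\partial_{\nu_n}u\ge0$ by \eqref{onG}. Hence $\partial^2_{\nu_n}u\le0$ somewhere on $[z_n,\xi_n]$. These segments shrink to $p$, so
\[
\partial_\nu u(p)\le0\qquad\text{and}\qquad\partial_\nu^2u(p)\le0 .
\]
By \eqref{onG}, the first inequality means that $u_y(p)=0$. Lemma \ref{bdry} and \eqref{onG} then give $\partial^2_\nu u(p)=-f(0)\cos^2\theta>0$, which contradicts the second.
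\end{proof}

Let $Y=\{x=0\}$ be the vertical axis. For $0<\lambda<b$ we compare $u$ with its reflection in a strip or in a triangle:
\[
D_{0,\lambda}=\Sigma_\lambda,\qquad
D_{\theta,\lambda}=\{x>0,\ y>0,\ p\cdot\nu_\theta<\lambda\}\quad\text{for }0<\theta\le\tfrac\pi4 .
\]

\begin{lem}[Contact]\label{contact}
Let $(\theta,\lambda,p)$ be an obstruction with $\theta=0$ or $p\notin Y$. If $w_{\theta,\lambda}\ge0$ in $D_{\theta,\lambda}$, then $w_{\theta,\lambda}\equiv0$ in $D_{\theta,\lambda}$.
\end{lem}

\begin{proof}
We omit the subscripts. The point $p$ lies in $D$, or in the relative interior of one of the two sides of $D$ contained in $L$ and $\Gamma$. Thus it belongs to the closure of a disc contained in $D$. By \eqref{wQ} we have $w(p)\le0$, so $w(p)=0$ is the minimum of $w$ on $\overline D$.

We claim that $\nabla w(p)=0$. This is clear if $p\in D$. On the two sides it suffices to check that the inner normal derivative is nonpositive.
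\begin{itemize}
\item If $p\in L$, this derivative is $-\partial_\nu w(p)=2\partial_\nu u(p)\le0$.
\item If $p\in\Gamma$, then $u(p^*)=u(p)=0$. So $p^*$ is an interior minimum point of $u$, whence $\nabla u(p^*)=0$ and $w_y(p)=-u_y(p)\le0$.
\end{itemize}
The reflection maps $D\cup\{p\}$ into $\Omega$. Therefore Lemma \ref{tangency} applies to $u$ and its reflection in both cases of \eqref{H}, and gives $w\equiv0$.
\end{proof}

All three theorems will follow from the next statement.

\begin{prop}\label{key}
One of the following holds:
\begin{itemize}
\item[(a)] $u_y>0$ in $\Sigma_b$, and $u(x,y)<u(x,2\lambda-y)$ for all $x\in\R$ and $0<y<\lambda<b$;
\item[(b)] there is $\lambda_0\in(0,b)$ such that $u(x,y)=u(x,2\lambda_0-y)$ in $\overline{\Sigma_{\lambda_0}}$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that both fail. By Lemma \ref{closed}, for each $\mu<b$ the set $K_\mu$ of obstructions with $p\in Y$ and $\lambda\le\mu$ is compact.

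\emph{First minimization.} After a horizontal translation, (a) fails at a point of $Y$. So there is an obstruction $(0,\lambda,p)$ with $p\in Y$. By compactness there is one with least $\lambda$, say $\lambda_0\in(0,b)$. Since (b) fails, Lemma \ref{contact} provides a point $q\in\Sigma_{\lambda_0}$ with $w_{0,\lambda_0}(q)<0$. Replacing $u(x,y)$ by $u(-x,y)$ does not change $\lambda_0$, so we may assume that $q\in\{x\ge0\}$.

By continuity, we can fix $\mu<\lambda_0$ with $q\in\Sigma_\mu$ and $w_{0,\mu}(q)<0$. The compact set $K_\mu$ does not meet $\{\theta=0\}$, by the choice of $\lambda_0$. We can therefore fix $\theta>0$ so small that $q\cdot\nu_\theta<\mu$, $w_{\theta,\mu}(q)<0$, and
\begin{equation}\label{axis}
\text{no obstruction with this angle $\theta$ has $p\in Y$ and $\lambda\le\mu$.}
\end{equation}

\emph{Second minimization.} Consider the set of obstructions with this angle $\theta$ and with $\lambda\le\mu$. It contains $(\theta,\mu,q)$. It is compact by Lemma \ref{closed}, because the triangle $D_{\theta,\mu}$ is bounded. Let $(\theta,\lambda,p)$ be an element with least $\lambda$. Then $w_{\theta,\lambda}\ge0$ in $D_{\theta,\lambda}$, since a point where $w_{\theta,\lambda}<0$ would still give an obstruction for a slightly smaller $\lambda$. Also $p\notin Y$ by \eqref{axis}. So Lemma \ref{contact} gives $w_{\theta,\lambda}\equiv0$ on $\overline{D_{\theta,\lambda}}$. In particular $(\theta,\lambda,(0,0))$ is an obstruction, contrary to \eqref{axis}.
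\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

\begin{proof}[\underline{Proof of Theorem \ref{T1}}]
The zero function is a solution only when $f(0)=0$, so we may assume $u\not\equiv0$. We apply Proposition \ref{key} with $b=+\infty$. In case (a) we have $u_y>0$, and hence $u>0$, in $\R^2_+$.

In case (b), $u$ vanishes on $\{y=2\lambda_0\}$, and so does $\nabla u$ because $u\ge0$. By the symmetry in (b), $\nabla u=0$ on $\Gamma$. Lemma \ref{bdry} then gives $f(0)<0$, which proves i).

To prove ii), it remains to identify $u$ in case (b). By Lemma \ref{bdry} and \eqref{onG}, the Hessian of $u$ is constant on $\Gamma$. Hence, for each $t\in\R$, the function $v(x,y)=u(x+t,y)-u(x,y)$, extended by zero to $\{y<0\}$, belongs to $C^2(\R^2)$. As $f$ is locally Lipschitz, $|\Delta v|\le C_B|v|$ on each disc $B$, and Proposition \ref{UC} yields $v\equiv0$. Thus $u(x,y)=u_0(y)$, where
\begin{equation}\label{ode}
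-u_0''=f(u_0),\qquad u_0(0)=u_0'(0)=0 .
\end{equation}
This Cauchy problem has at most one nonnegative solution, and $u_0(\cdot+2\lambda_0)$ also solves it. So $u_0$ is periodic.

Finally, if $U(y)$ is any solution of \eqref{P} with period $T>0$, then $U(T)=0$ is an interior minimum and $U'(0)=U'(T)=0$. Hence $U$ solves \eqref{ode}, which proves uniqueness.
\end{proof}

\section{Proof of Theorem \ref{T2} and Theorem \ref{T3}}

In both theorems \eqref{H} holds and $u$ is positive. Case (b) of Proposition \ref{key} would give $u=0$ on the line $\{y=2\lambda_0\}\subset\Omega$, so case (a) holds.

\begin{proof}[\underline{Proof of Theorem \ref{T2}}]
The conclusion is contained in (a), with $b=+\infty$.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{T3}}]
By (a), $u_y>0$ in $\Sigma_b$. Under the additional hypotheses, letting $\lambda\uparrow b$ in (a) gives $u(x,y)\le u(x,2b-y)$ in $\Sigma_b$. The same argument applied to the solution $u(x,2b-y)$ gives the reverse inequality.
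\end{proof}

\section{An example}

Dropping $(h_2)$ does enlarge the class of equations covered. Every continuous nondecreasing $f$ satisfies $(h_1)$ and $(h_3)$, with $g\equiv0$. One such function is
\[
f(t)=\min\{\sqrt t,1\}-2,
\]
which violates $(h_2)$ at the origin. Problem \eqref{P} has positive solutions for this $f$: since $1\le-f\le2$, the problem $-U''=f(U)$, $U(0)=0$, $U'(0)=1$ has an increasing solution on $[0,+\infty)$. By contrast, the counterexample in the last section of \cite{FS} shows that $(h_3)$ cannot be omitted from Theorems \ref{T2} and \ref{T3}.

\end{document}
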